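\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\dist}{\operatorname{dist}}

\title{Whitney spaces without a basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer the basis problem for spaces of Whitney functions in the negative. There is a bounded quasiconvex Jordan domain $\Omega\subset\R^2$ for which the nuclear Fr\'echet space $C^\infty(\overline\Omega)$ has no Schauder basis, and not even an unconditional Schauder frame. We also find the exact boundary regularity that guarantees a basis: for $d\ge2$, the Whitney space $\cE(\overline\Omega)$ has a basis for every bounded domain $\Omega\subset\R^d$ of class $C^{0,\omega}$ if and only if $\omega(t)=O(t^\alpha)$ for some $\alpha>0$. Further counterexamples include explicit subsets of the line and, in every dimension, the typical compact set in the sense of Baire category.
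\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A basic question about any space of smooth functions is whether its elements can be expanded in a fixed sequence of functions. Given a compact set $K\subset\R^d$, the \emph{Whitney space} of $K$ is
\[
\cE(K):=C^\infty(\R^d)\big/\{F:\ \partial^\alpha F=0\text{ on }K\text{ for all }\alpha\}.
\]
It is a nuclear Fr\'echet space, and Whitney's extension theorem \cite{Wh1} identifies it with the space of Whitney jets of infinite order on $K$. If $K$ is the closure of an open set, or a perfect subset of the line, then $\cE(K)$ is simply the space of restrictions to $K$ of smooth functions. For a bounded domain $\Omega$ there is also the intrinsic space $C^\infty(\overline\Omega)$ of smooth functions on $\Omega$ all of whose derivatives extend continuously to $\overline\Omega$, with the topology of uniform convergence of each derivative.

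A sequence $(e_n)$ in a Fr\'echet space $E$ is a \emph{(Schauder) basis} if each $f\in E$ has a unique convergent expansion $f=\sum_n c_ne_n$. Mityagin \cite{Mit} showed that the Chebyshev polynomials form a basis of $C^\infty[-1,1]$. Grothendieck \cite{Gro} had asked whether every nuclear Fr\'echet space has a basis, and Zobin and Mityagin \cite{ZM} gave counterexamples in 1974. Their spaces were designed for the purpose, which left the question open for the function spaces of classical analysis. In our setting it reads as follows.

\medskip
\noindent\textbf{Basis problem.} \emph{Does $\cE(K)$ have a basis for every compact set $K$? Does $C^\infty(\overline\Omega)$ have a basis for every bounded domain $\Omega$?}
\medskip

Bases have been constructed for many classes of sets, including sharp cusps and very thin Cantor sets. We show that the answer to both questions is nevertheless negative.

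\subsection{Main results}
Our argument excludes redundant expansions as well as bases. We use the following notion; see \cite{BFGR}.

\begin{definition}[Unconditional frame]
An \emph{unconditional frame} for a Fr\'echet space $E$ consists of vectors $e_n\in E$ and continuous linear functionals $\lambda_n$ on $E$ such that
\[
f=\sum_n\lambda_n(f)e_n\qquad\text{for every }f\in E,
\]
with unconditional convergence.
\end{definition}

By the Dynin--Mityagin theorem (\cite{DyM}; see also \cite[Chapter 28]{MV}), every basis of a nuclear Fr\'echet space is absolute. Together with its coefficient functionals, it is therefore an unconditional frame. A complemented subspace of a Fr\'echet space with an unconditional basis also has an unconditional frame, obtained by projecting the basis. The counterexamples below are thus not even isomorphic to complemented subspaces of such spaces.

A domain is \emph{quasiconvex} if any two of its points $x,x'$ are joined inside it by a path of length at most $C|x-x'|$, with $C$ independent of the points. For a bounded quasiconvex domain, every element of $C^\infty(\overline\Omega)$ extends to a smooth function on $\R^d$ \cite{Wh1,Wh2}. By the open mapping theorem, $C^\infty(\overline\Omega)=\cE(\overline\Omega)$ as Fr\'echet spaces. One example therefore settles both forms of the problem.

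\begin{theorem}[A domain without a basis]\label{thm:domain}
There is a bounded quasiconvex Jordan domain $\Omega\subset\R^2$, whose boundary is polygonal outside every neighborhood of one point, such that $C^\infty(\overline\Omega)=\cE(\overline\Omega)$ has no unconditional frame. In particular, this space has no basis. The same conclusion holds for $\Omega\times(0,1)^{d-2}\subset\R^d$ when $d\ge3$.
\end{theorem}

We next determine how much boundary regularity is needed for a basis. A \emph{modulus} is a continuous, concave, strictly increasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. A bounded domain is \emph{of class $C^{0,\omega}$} if, near each boundary point and after a rigid motion, it is the region below the graph of a function $\Psi$ with $|\Psi(y)-\Psi(y')|\le C\omega(|y-y'|)$.

\begin{theorem}[H\"older threshold]\label{thm:holder}
Let $d\ge2$ and let $\omega$ be a modulus. The following are equivalent.
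\begin{itemize}
\item[(i)] There is $\alpha>0$ such that $\omega(t)=O(t^\alpha)$ as $t\to0$.
\item[(ii)] $\cE(\overline\Omega)$ has a basis for every bounded domain $\Omega\subset\R^d$ of class $C^{0,\omega}$.
\item[(iii)] $\cE(\overline\Omega)$ has an unconditional frame for every such domain.
\end{itemize}
If \textup{(i)} fails, then \textup{(iii)} fails for a domain whose boundary is $C^\infty$ except at one point.
\end{theorem}

The implication (i)$\Rightarrow$(ii) is known. The new assertion is that no weaker modulus suffices.

Counterexamples also exist on the line, and they are typical in every dimension.

\begin{theorem}[Explicit and typical sets]\label{thm:generic}
In each of the following cases, $\cE(K)$ has no unconditional frame, and hence no basis.
\begin{itemize}
\item[(a)] $K=\{0\}\cup\bigcup_{n\ge1}[a_n,a_n+l_n]\subset\R$, where $a_n=2^{-n!}$ and $0\le l_n\le a_{2n}$.
\item[(b)] $d\ge1$, and $K$ belongs to a certain dense $G_\delta$ subset of the space of nonempty compact subsets of $\R^d$ with the Hausdorff metric.
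\item[(c)] $d\ge2$, and $K=\{(y,x_d):y\in[0,1]^{d-1},\ 0\le x_d\le\Psi(y)\}$, where $\Psi$ belongs to a certain dense $G_\delta$ subset of the positive continuous functions with the uniform metric.
\end{itemize}
\end{theorem}

\subsection{Relation to previous work}
Zerner \cite{Zer} proved that orthonormal polynomials form a basis of $C^\infty(\overline\Omega)$ for Lipschitz domains. Paw\l ucki and Ple\'sniak \cite{PP} established Markov's inequality on sets with polynomial cusps, which include H\"older domains, and Zeriahi \cite{Zei} derived polynomial bases from Markov's inequality. Without that inequality, bases have been built by methods adapted to the set. Goncharov treated model sequences of intervals \cite{Go1} and Cantor-type sets \cite{Go2}, Goncharov and Zahariuta treated a graduated sharp cusp \cite{GZ}, and Goncharov and Ural treated further Cantor sets \cite{GU}.

On the negative side, the construction of \cite{ZM} was simplified by Djakov and Mityagin \cite{DM} and by Bessaga \cite{Bes}. Moscatelli \cite{Mos} found a different obstruction in spaces with no continuous norm. Doma\'nski and Vogt \cite{DV} proved that the space of real-analytic functions, which is not metrizable, has no basis. The results closest to ours are those of Vogt \cite{Vo1,Vo2}, who constructed nuclear Fr\'echet spaces of smooth functions without a basis, and even without the bounded approximation property. Those spaces are defined by conditions tailored to the counterexample. Here the functions and the topology are the standard ones, and only the underlying set is chosen. We know of no earlier example of a Whitney space without a basis.

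The idea of obstructing a basis by comparing three seminorms on a two-dimensional configuration comes from \cite{ZM,DM,Bes}. We express it through a version of the Riesz decomposition property of vector lattices. The new ingredient is a geometric configuration, which we call a comb, on which this property fails. On a comb, one derivative of high order can be recovered in two ways: from the values of a function on one wide tooth, or from a fixed number of its derivatives on many narrow teeth. We show that an unconditional expansion is incompatible with having both.

We do not characterize the sets $K$ for which $\cE(K)$ has a basis, nor do we decide whether $\cE(K)$ always has the bounded approximation property.

\subsection{Organization of the paper}
Section~\ref{sec:notation} contains the notation and two lemmas, on frames and on interpolation. Combs and their test functions are introduced in Section~\ref{sec:combs}. Section~\ref{sec:obstruction} shows that combs rule out unconditional frames. Theorems~\ref{thm:domain} and~\ref{thm:holder} are proved in Section~\ref{sec:domains}, and Theorem~\ref{thm:generic} in Section~\ref{sec:generic}.

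\section{Definitions and notation}\label{sec:notation}

Scalars may be real or complex. The notation $X\lesssim Y$ stands for $X\le CY$, and the dependence of $C$ is specified where it is used. We write $\be_1$ for the first coordinate vector. Points are \emph{$\sigma$-separated} if their mutual distances are at least $\sigma$. We fix $\chi\in C^\infty(\R)$ with
\[
0\le\chi\le1,\qquad \chi(t)=1\ \text{ for }|t|\le1,\qquad \chi(t)=0\ \text{ for }|t|\ge2 .
\]
For an integer $k\ge1$ and $0<\sigma\le1$, scaling gives
\begin{equation}\label{eq:scaling}
\Big|\frac{d^i}{dt^i}\big(t^k\chi(t/\sigma)\big)\Big|\le C_k\,\sigma^{k-i}\le C_k\,\sigma,\qquad 0\le i\le k-1,\quad t\in\R .
\end{equation}

For $F\in C_c^\infty(\R^d)$, put $\|F\|_{C^p}=\max_{|\alpha|\le p}\|\partial^\alpha F\|_{L^\infty(\R^d)}$, and let $[F]$ be the class of $F$ in $\cE(K)$. The topology of $\cE(K)$ is given by the increasing seminorms
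\[
\|f\|_p:=\inf\{\|F\|_{C^p}:\ F\in C_c^\infty(\R^d),\ [F]=f\},\qquad p=0,1,2,\dots
\]
All representatives of a class have the same derivatives on $K$. Hence $|\partial^\alpha F|\le\|[F]\|_p$ on $K$ for $|\alpha|\le p$, and the mean value inequality yields
\begin{equation}\label{eq:nearK}
|\partial^\alpha F(x)|\le\|[F]\|_p+d\,\eta\,\|F\|_{C^{p+1}}
\qquad\text{if }|\alpha|\le p\text{ and }\dist(x,K)<\eta .
\end{equation}

\subsection{Riesz decomposition}
The next lemma is the only property of frames that we use. It says that any splitting of $f$ can be replaced by one whose pieces are controlled by the original pieces and are also as regular as $f$.

\begin{lemma}[Riesz decomposition]\label{lem:riesz}
Let $E$ be a Fr\'echet space with an increasing fundamental sequence of seminorms $\|\cdot\|_p$, and suppose that $E$ has an unconditional frame. Then there are integers $q(p)\ge p$ and constants $C_p$ with the following property. Whenever $f=g+h$ in $E$, there is a decomposition $f=g_*+h_*$ such that, for every $p$,
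\begin{equation}\label{eq:riesz}
\|g_*\|_p\le C_p\|g\|_{q(p)},\qquad
\|h_*\|_p\le C_p\|h\|_{q(p)},\qquad
\|g_*\|_p\le C_p\|f\|_{q(p)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $(e_n,\lambda_n)$ be the frame. For a scalar sequence $\theta$ with $\sup_n|\theta_n|\le2$, set
\[
T_\theta f=\sum_n\theta_n\lambda_n(f)e_n .
\]
An unconditionally convergent series in a Fr\'echet space remains convergent after multiplication by any such $\theta$, and the resulting sums form a bounded set. The operators $T_\theta$ with finitely supported $\theta$ are thus continuous and pointwise bounded. By the Banach--Steinhaus theorem they are equicontinuous. Passing to limits, we find $q(p)\ge p$ and $C_p$ such that
\begin{equation}\label{eq:mult}
\|T_\theta f\|_p\le C_p\|f\|_{q(p)}\qquad\text{for all }f\in E\text{ and all such }\theta .
\end{equation}

Given $f=g+h$, let $I=\{n:|\lambda_n(g)|\ge|\lambda_n(h)|\}$ and define
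\[
g_*=\sum_{n\in I}\lambda_n(f)e_n,\qquad h_*=\sum_{n\notin I}\lambda_n(f)e_n .
\]
Then $f=g_*+h_*$ and $g_*=T_{\mathbf 1_I}f$. For $n\in I$ we have $|\lambda_n(f)|\le2|\lambda_n(g)|$, so $g_*=T_\theta g$ for an admissible $\theta$. For $n\notin I$ we have $|\lambda_n(f)|\le2|\lambda_n(h)|$, so $h_*=T_{\theta'}h$ for an admissible $\theta'$. Now \eqref{eq:riesz} follows from \eqref{eq:mult}.
\end{proof}

\subsection{Hermite interpolation}

\begin{lemma}\label{lem:hermite}
Let $k,v\ge1$ and $0\le n<kv$ be integers, and let $0<\sigma\le\rho\le1$. If $y_1,\dots,y_k\in[-\rho,\rho]$ are $\sigma$-separated and $\phi\in C^\infty(\R)$, then
\[
|\phi^{(n)}(0)|\le C_{k,v}\Big(\sigma^{-kv}\max_{1\le i\le k}\ \max_{0\le w<v}|\phi^{(w)}(y_i)|+\rho^{\,kv-n}\sup_{[-\rho,\rho]}|\phi^{(kv)}|\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\phi$ is real. Let $\mu$ be the double maximum in the statement. Let $P$ be the polynomial of degree less than $kv$ with $P^{(w)}(y_i)=\phi^{(w)}(y_i)$ for all $i$ and all $w<v$.

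List the nodes in increasing order, each repeated $v$ times. By the recursion for divided differences, a divided difference of order $j$ on consecutive entries of this list has modulus at most $(2/\sigma)^j\mu$. Since $|y_i|\le1$, Newton's form of $P$ gives $|P^{(n)}(0)|\le C_{k,v}\sigma^{-kv}\mu$.

The function $\phi-P$ has at least $kv$ zeros in $[-\rho,\rho]$, counted with multiplicity. By Rolle's theorem, each of its derivatives of order less than $kv$ vanishes somewhere in this interval. Integrating $kv-n$ times from these zeros, we obtain
\[
|(\phi-P)^{(n)}(0)|\le(2\rho)^{kv-n}\sup_{[-\rho,\rho]}|\phi^{(kv)}|. \qedhere
\]
\end{proof}

\section{Combs and test functions}\label{sec:combs}

\subsection{Combs}
A comb has one wide tooth and $m$ much narrower teeth, which may be joined by a thin base. Its size is small compared with its distance from the rest of $K$.

\begin{definition}[Comb]\label{def:comb}
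Let $m,N\ge1$ be integers. A compact set $K\subset\R^d$ has an \emph{$(m,N)$-comb} at $z\in\R^d$ if there are scales
\begin{equation}\label{eq:scales}
\tfrac12\ge r\ge\delta\ge\delta'\ge\eps\ge\eps'\ge\eta>0,\qquad
\delta\le r^N,\quad \eps\le(\delta')^N,\quad \eta\le(\eps')^N,
\end{equation}
$\delta'$-separated points $b_1,\dots,b_m\in[-\delta,\delta]$, and $\eps'$-separated points $t_0,\dots,t_N\in[-\eps,\eps]$ with the following properties. Set
\[
\ell_j(x)=x_1-b_j\quad(1\le j\le m),\qquad
\ell_0(x)=\begin{cases}1+\delta^{-2}x_2,&d\ge2,\\ 1,&d=1.\end{cases}
\]
\begin{itemize}
\item[(C1)] If $z+x\in K$ and $|x|\le r$, then either $|x_1|<\eps$, or $|\ell_j(x)|<\eta$ for some $0\le j\le m$.
\item[(C2)] Each of the points $z+t_i\be_1$ and $z+b_j\be_1$ is at distance less than $\eta$ from $K$.
\end{itemize}
\end{definition}

The slab $|x_1|<\eps$ contains the wide tooth, and the slabs $|\ell_j|<\eta$ with $j\ge1$ contain the narrow teeth. The slab $|\ell_0|<\eta$ contains the base, which is needed only for Theorem~\ref{thm:domain}. An $(m,N)$-comb is also an $(m,N')$-comb for every $N'\le N$.

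Most of our examples use the same parameters. Given $m$, $N$ and $0<r\le1/(8\max\{m,N\})$, the \emph{standard parameters} for $(m,N,r)$ are
\begin{equation}\label{eq:standard}
\delta=r^N,\quad\delta'=\delta^2,\quad\eps=(\delta')^{N+1},\quad\eps'=\eps^2,\quad\eta=(\eps')^N,\qquad b_j=j\delta^2,\quad t_i=i\eps^2 .
\end{equation}
They satisfy \eqref{eq:scales} and the separation conditions, and
\begin{equation}\label{eq:standard2}
0<b_j\le\delta/8,\qquad 0\le t_i\le\eps/8,\qquad \eps\le\delta^2/64,\qquad \eta=r^{4N^2(N+1)} .
\end{equation}

\subsection{Test functions}
Suppose that $K$ has an $(m,N)$-comb at the origin, and let $u,s\ge1$ be integers. Define
\begin{equation}\label{eq:test}
F(x)=\chi(2|x|/r)\,x_1^s\prod_{j=0}^m\ell_j(x)^u,\qquad
H(x)=\chi(x_1/\eps)F(x),\qquad G=F-H .
\end{equation}
These functions are smooth and vanish for $|x|\ge r$. Since $\ell_0=1$ on the first coordinate axis,
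\begin{equation}\label{eq:axis}
F(t\be_1)=t^s\prod_{j=1}^m(t-b_j)^u,\qquad |t|\le r/2 .
\end{equation}

\begin{lemma}[Size of the test functions]\label{lem:test}
For every $p\ge0$,
\[
\|F\|_{C^p}\lesssim r^{-p}\delta^{-2u},\qquad
\|[H]\|_{s-1}\lesssim\eps\,\delta^{-s-2u},\qquad
\|[G]\|_{u-1}\lesssim\eta\,\eps^{-4u}.
\]
The constants depend only on $d,m,u,s$ and, in the first estimate, on $p$.
\end{lemma}

\begin{proof}
All estimates take place in the unit ball. There, $\ell_0^u$ and its derivatives are $O(\delta^{-2u})$, while $x_1^s$ and $\ell_j^u$ for $j\ge1$ are $O(1)$ together with their derivatives. The derivatives of order $i$ of $\chi(2|x|/r)$ are $O(r^{-i})$. The Leibniz rule gives the first estimate.

By \eqref{eq:scaling}, the derivatives of $x_1^s\chi(x_1/\eps)$ of order at most $s-1$ are $O(\eps)$. Hence $\|H\|_{C^{s-1}}\lesssim\eps\,r^{-s}\delta^{-2u}$. The second estimate follows because $r\ge\delta$.

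For the third estimate we change the representative. Put
\[
\Pi=\prod_{j=0}^m\big(1-\chi(\ell_j/\eta)\big).
\]
The function $G\Pi$ vanishes on each of the open sets $\{|x|>r\}$, $\{|x_1|<\eps\}$ and $\{|\ell_j|<\eta\}$. By (C1) these sets cover $K$, so $[G]=[G(1-\Pi)]$. Expanding $\Pi$ shows that $G(1-\Pi)$ is a signed sum, over the nonempty sets $J\subset\{0,\dots,m\}$, of the functions
\[
\chi(2|x|/r)\cdot x_1^s\big(1-\chi(x_1/\eps)\big)\cdot\prod_{j\in J}\ell_j^u\,\chi(\ell_j/\eta)\cdot\prod_{j\notin J}\ell_j^u .
\]
Consider derivatives of order at most $u-1$. Those of the first factor are $O(r^{-u})$, and those of the second are $O(\eps^{-u})$. By \eqref{eq:scaling}, those of $\ell_j^u\chi(\ell_j/\eta)$ are $O(\eta)$ for $j\ge1$ and $O(\eta\delta^{-2u})$ for $j=0$. Since $J$ is nonempty, each term gains at least one factor $\eta$. Therefore
\[
\|G(1-\Pi)\|_{C^{u-1}}\lesssim\eta\,r^{-u}\eps^{-u}\delta^{-2u}\le\eta\,\eps^{-4u}. \qedhere
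\]
\end{proof}

\section{The obstruction to unconditional frames}\label{sec:obstruction}

All of our counterexamples come from the following criterion.

\begin{proposition}[Comb criterion]\label{prop:main}
Let $K\subset\R^d$ be compact. If $K$ has an $(m,N)$-comb for every $m,N\ge1$, then $\cE(K)$ has no unconditional frame.
\end{proposition}

\begin{proof}
Suppose that there is such a frame, and let $q(p)$ and $C_p$ be given by Lemma~\ref{lem:riesz}.

\smallskip
\emph{Choice of the integers.} Define, in this order,
\begin{gather*}
u=q(0)+1,\qquad s=q(u)+1,\qquad m=s+2u+1,\\
n=s+mu,\qquad M=m(u+1),\qquad Q=q(M),\qquad A=M+Q+s+4u .
\end{gather*}
Then $Q\ge M\ge u+1$ and
\begin{equation}\label{eq:surplus}
M-n=m-s=2u+1 .
\end{equation}
In the rest of the proof, implicit constants depend only on $d$, on these integers, and on $C_0,C_u,C_M$. In particular, they do not depend on $N$ or on the comb.

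Let $N\ge A$ and take an $(m,N)$-comb of $K$. Translations preserve the seminorms, so we may assume that the comb is at the origin.

\smallskip
\emph{A regular splitting.} Let $F,G,H$ be as in \eqref{eq:test}, and put
\[
\Lambda=r^{-Q}\delta^{-2u}\le\delta^{-Q-2u}.
\]
Apply Lemma~\ref{lem:riesz} to $[F]=[G]+[H]$. Since $q(0)=u-1$, $q(u)=s-1$ and $q(M)=Q$, Lemma~\ref{lem:test} shows that the resulting decomposition $[F]=g_*+h_*$ satisfies
\begin{equation}\label{eq:pieces}
\|g_*\|_0\lesssim\eta\,\eps^{-4u},\qquad
\|h_*\|_u\lesssim\eps\,\delta^{-s-2u},\qquad
\|g_*\|_M\lesssim\Lambda .
\end{equation}
Choose $G_*\in C_c^\infty(\R^d)$ with $[G_*]=g_*$ and $\|G_*\|_{C^M}\lesssim\Lambda$, and set $H_*=F-G_*$. Then $[H_*]=h_*$. Since $Q\ge M$, we also have $\|H_*\|_{C^M}\lesssim\Lambda$.

Restrict these functions to the first axis:
\[
\gamma(t)=G_*(t\be_1),\qquad \kappa(t)=H_*(t\be_1).
\]
By \eqref{eq:axis}, $\gamma+\kappa$ agrees near $0$ with a monic polynomial of degree $n$. Thus
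\begin{equation}\label{eq:sum}
\gamma^{(n)}(0)+\kappa^{(n)}(0)=n!\,.
\end{equation}
We show that both terms on the left are small.

\smallskip
\emph{The wide tooth.} By (C2), \eqref{eq:nearK} and \eqref{eq:pieces},
\[
|\gamma(t_i)|\lesssim\eta\,\eps^{-4u}+\eta\Lambda,\qquad 0\le i\le N .
\]
As $N\ge n$, we can apply Lemma~\ref{lem:hermite} to the $n+1$ points $t_0,\dots,t_n$, with $v=1$, $\rho=\eps$ and $\sigma=\eps'$. Using $n+1\le M$, we get
\begin{equation}\label{eq:gamma}
|\gamma^{(n)}(0)|\lesssim(\eps')^{-M}\big(\eta\,\eps^{-4u}+\eta\Lambda\big)+\eps\Lambda
\lesssim\eta\,(\eps')^{-A}+\eps\,(\delta')^{-A}.
\end{equation}

\smallskip
\emph{The narrow teeth.} In the same way, since $u+1\le M$,
\[
|\kappa^{(w)}(b_j)|\lesssim\eps\,\delta^{-s-2u}+\eta\Lambda,\qquad 1\le j\le m,\quad 0\le w\le u .
\]
Apply Lemma~\ref{lem:hermite} to $b_1,\dots,b_m$, with $v=u+1$, $\rho=\delta$ and $\sigma=\delta'$. Here $kv=M$, and \eqref{eq:surplus} gives $\delta^{M-n}\Lambda=\delta r^{-Q}$. Since $\eta\le\eps$, we obtain
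\begin{equation}\label{eq:kappa}
|\kappa^{(n)}(0)|\lesssim(\delta')^{-M}\big(\eps\,\delta^{-s-2u}+\eta\Lambda\big)+\delta^{M-n}\Lambda
\lesssim\eps\,(\delta')^{-A}+\delta\,r^{-A}.
\end{equation}

\smallskip
\emph{Conclusion.} Combining \eqref{eq:sum}, \eqref{eq:gamma}, \eqref{eq:kappa} and \eqref{eq:scales},
\[
n!\lesssim(\eps')^{N-A}+(\delta')^{N-A}+r^{N-A}\le3\cdot2^{A-N}.
\]
Neither $A$ nor the implicit constant depends on $N$. Taking $N$ large gives a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:domain} and \ref{thm:holder}}\label{sec:domains}

Fix integers $1\le m_k\le k$, for $k\ge1$, such that every positive integer occurs infinitely often among the $m_k$. If $K$ has an $(m_k,k)$-comb for every $k$, then it has an $(m,N)$-comb for every $m$ and $N$, and Proposition~\ref{prop:main} applies. Let $c_k=3\cdot2^{-k-1}$ be the midpoint of $I_k=[2^{-k},2^{1-k}]$. Note that $2^{-k-2}\le1/(8k)$.

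\subsection{A quasiconvex domain}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
Let $r_k=2^{-k-2}$, and let $\delta_k,\eps_k,\eta_k$ be the standard parameters \eqref{eq:standard} for $(m_k,k,r_k)$. The numbers $w_k=\eta_k\delta_k^2/2$ decrease with $k$. The base and the teeth of generation $k$ are the rectangles
\begin{align*}
B_k&=I_k\times[0,w_k],\\
T_{k,0}&=[c_k,\ c_k+\eps_k/2]\times[0,2\delta_k^2],\\
T_{k,j}&=[c_k+j\delta_k^2,\ c_k+j\delta_k^2+\eta_k/2]\times[0,2\delta_k^2],\qquad 1\le j\le m_k .
\end{align*}
By \eqref{eq:standard2}, each tooth of generation $k$ is at distance at least $\delta_k^2/2$ from every other tooth and from the complement of $I_k\times\R$.

Let $K$ be the union of the origin and all these rectangles, and let $\Omega$ be the interior of $K$. The set $K$ is the region between $[0,1]\times\{0\}$ and the graph of a step function. This function is positive on $(0,1]$, has finitely many steps on each $I_k$, and tends to $0$ at $0$. Hence $\Omega$ is a Jordan domain, $\overline\Omega=K$, and $\partial\Omega$ is polygonal outside every neighborhood of the origin.

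\smallskip
\emph{Combs.} Let $z_k=(c_k,\delta_k^2)$. The closed disk of radius $r_k$ about $z_k$ meets only rectangles of generation $k$. Let $z_k+x$ be a point of $K$ in this disk.
\begin{itemize}
\item If it lies in $B_k$, then $0\le\ell_0(x)\le w_k/\delta_k^2=\eta_k/2$.
\item If it lies in $T_{k,0}$, then $|x_1|\le\eps_k/2$.
\item If it lies in $T_{k,j}$ with $j\ge1$, then $|\ell_j(x)|\le\eta_k/2$.
\end{itemize}
This proves (C1). The points in (C2) belong to the teeth. Thus $K$ has an $(m_k,k)$-comb at $z_k$, and $\cE(K)$ has no unconditional frame.

\smallskip
\emph{Quasiconvexity.} Let $\Omega_0\subset\Omega$ be the interior of $\bigcup_kB_k$. Its height is a nondecreasing function of $x_1$. Two points of $\Omega_0$ can therefore be joined in $\Omega_0$ by moving horizontally from the left one and then vertically. This path has length at most $\sqrt2$ times their distance.

Now let $x,x'\in\Omega$ be distinct, and put $D=|x-x'|$. If one of the points lies in the interior of a tooth and the other lies in the same tooth, then the segment between them lies in $\Omega$. Suppose that this is not the case, and that $x\notin\Omega_0$. Then $x$ lies in the interior of a tooth of some generation $k$, with $x_2\ge w_k$, and $x'$ lies outside that tooth. If $x'\in B_k$, then $D\ge x_2-w_k$. Otherwise $D\ge\delta_k^2/2\ge x_2/4$. In both cases, a vertical segment in $\Omega$ of length at most $5D$ leads from $x$ into $\Omega_0$.

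The same holds for $x'$. The two points are thus joined in $\Omega$ by a path of length at most $10D+11\sqrt2\,D\le26D$.

\smallskip
For $d\ge3$, the product $\Omega\times(0,1)^{d-2}$ is quasiconvex. Its closure has an $(m_k,k)$-comb at $(z_k,0)$, because the slabs in (C1) involve only $x_1$ and $x_2$. This completes the proof.
\end{proof}

\subsection{Combs on graphs}
Let $d\ge2$, and write $x=(y,x_d)$ with $y\in\R^{d-1}$. Using the standard parameters for $(m,N,r)$, define
\[
\psi_{m,N,r}(y)=4r\,\chi(4|y|/\eps)+\sum_{j=1}^m4r\,\chi(4|y-b_j\be_1|/\eta).
\]
By \eqref{eq:standard2}, these $m+1$ smooth bumps have disjoint supports, contained in $\{|y|\le r/4\}$. Moreover, $\psi_{m,N,r}=4r$ at all the points $t_i\be_1$ and $b_j\be_1$.

\begin{lemma}\label{lem:graph}
Let $y_0\in\R^{d-1}$, $h\in\R$ and $z=(y_0,h+2r)$. Suppose that
\begin{equation}\label{eq:graph}
|\Psi(y)-h-\psi_{m,N,r}(y-y_0)|<r\qquad\text{for }|y-y_0|\le r,
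\end{equation}
and that the compact set $K$ coincides with $\{x_d\le\Psi(y)\}$ in the closed ball of radius $r$ about $z$. Then $K$ has an $(m,N)$-comb at $z$.
\end{lemma}

\begin{proof}
A point $(y,x_d)$ of $K$ in this ball satisfies $\Psi(y)\ge x_d\ge h+r$. By \eqref{eq:graph}, $\psi_{m,N,r}(y-y_0)>0$. Hence either $|y-y_0|\le\eps/2$, or $|y-y_0-b_j\be_1|\le\eta/2$ for some $j$. This gives (C1). At the points $y_0+t_i\be_1$ and $y_0+b_j\be_1$ we have $\Psi>h+3r$, so the points in (C2) belong to $K$.
\end{proof}

\subsection{The H\"older threshold}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
The implication (ii)$\Rightarrow$(iii) is the Dynin--Mityagin theorem.

\smallskip
(iii)$\Rightarrow$(i). Suppose that (i) fails. Then for each $\alpha>0$ there are arbitrarily small $t>0$ with $\omega(t)\ge t^\alpha$. Take $\alpha=1/(4k^2(k+1))$ and $r_k=t^\alpha$, with $t$ so small that $r_k\le2^{-k-2}$. By \eqref{eq:standard2}, the standard parameter $\eta_k$ for $(m_k,k,r_k)$ equals $t$. Thus $r_k\le\omega(\eta_k)$. Put
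\[
\Psi(y)=\sum_{k\ge1}\psi_{m_k,k,r_k}(y-c_k\be_1).
\]
The balls $\{|y-c_k\be_1|\le r_k\}$ are disjoint and accumulate only at $0$, so $\Psi$ is smooth away from $0$.

A bump of generation $k$ has height $4r_k$ and Lipschitz constant at most $Cr_k/\eta_k$. Its increment over a distance $\tau$ is therefore at most
\[
Cr_k\min\{1,\tau/\eta_k\}\le C\omega(\eta_k)\min\{1,\tau/\eta_k\}\le C\omega(\tau),
\]
where the last step uses that $\omega$ is increasing and concave. The bumps have disjoint supports, so at most two of them contribute to any increment of $\Psi$. Hence $|\Psi(y)-\Psi(y')|\le2C\omega(|y-y'|)$.

Let $U\subset\{x_d<0\}$ be a bounded convex domain with smooth boundary containing the flat disk $\{|y|\le2\}\times\{0\}$. Set
\[
\Omega=U\cup\{(y,x_d):\ 0\le x_d<\Psi(y)\}.
\]
This is a bounded domain whose boundary is $C^\infty$ except at the origin. Near the origin it is the region below the graph of $\Psi$. Since $\omega(\tau)\ge\omega(1)\tau$ for $\tau\le1$, the domain is of class $C^{0,\omega}$.

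By Lemma~\ref{lem:graph}, with $y_0=c_k\be_1$ and $h=0$, the set $\overline\Omega$ has an $(m_k,k)$-comb for every $k$. Proposition~\ref{prop:main} shows that (iii) fails for $\Omega$.

\smallskip
(i)$\Rightarrow$(ii). We recall the argument of \cite{Zer,PP,Zei}. Constants may now depend on $\Omega$. The H\"older condition provides $c,\tau_0>0$ and $\beta\ge1$ with the following property: for each $x\in\overline\Omega$ there is a unit vector $\nu$ such that, for $0<\tau\le\tau_0$, the ball of radius $c\tau^\beta$ about $x+\tau\nu$ lies in $\Omega$.

Let $P$ be a polynomial of degree at most $n$, where $n\ge1$, and let $R$ be $P$ or one of its first partial derivatives. Markov's inequality on $[0,\tau_0]$ gives
\[
|R(x)|\le2\max\{|R(x+\tau\nu)|:\ \tau_0/(4n^2)\le\tau\le\tau_0\}.
\]
Each point on the right is the center of a cube in $\Omega$ with side comparable to $n^{-2\beta}$. Expanding $P$ in products of Legendre polynomials on that cube, we find $a>0$ such that
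\begin{equation}\label{eq:markov}
\sup_{\overline\Omega}\big(|P|+|\nabla P|\big)\le Cn^a\|P\|_{L^2(\Omega)}\le L\sup_{\overline\Omega}|P|,\qquad L:=C'n^a\ge1 .
\end{equation}

By iteration, $|\partial^\gamma P|\le L^{|\gamma|}\sup_{\overline\Omega}|P|$ on $\overline\Omega$ for every multiindex $\gamma$. By Taylor's formula, the same bound holds on the $1/L$-neighborhood of $\overline\Omega$, with an extra factor $e^d$. Multiply $P$ by a cutoff that equals $1$ near $\overline\Omega$, is supported in this neighborhood, and has derivatives of order $i$ bounded by $C_iL^i$. Together with \eqref{eq:markov}, this gives
\begin{equation}\label{eq:polynorm}
\|[P]\|_p\le C_p\,n^{a(p+1)}\|P\|_{L^2(\Omega)} .
\end{equation}

Order the monomials by degree and orthonormalize them in $L^2(\Omega)$. We obtain polynomials $P_0,P_1,\dots$, where the degree $n_k$ of $P_k$ is comparable to $k^{1/d}$ for $k\ge1$. Each $P_k$ is orthogonal to all polynomials of degree less than $n_k$. By Jackson's theorem on a cube containing $\Omega$, a function $F\in C_c^\infty(\R^d)$ is within $C_qn_k^{-q}\|F\|_{C^q}$ of such a polynomial, uniformly on $\Omega$. Hence
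\[
|\langle f,P_k\rangle_{L^2(\Omega)}|\le C_q\,n_k^{-q}\|f\|_q\qquad\text{for all }q,\ k\ge1\text{ and }f\in\cE(\overline\Omega).
\]
By \eqref{eq:polynorm}, the series $\sum_k\langle f,P_k\rangle[P_k]$ converges absolutely in $\cE(\overline\Omega)$. Its sum is $f$, because it converges to $f$ in $L^2(\Omega)$. The coefficients are unique by orthogonality. Thus $([P_k])$ is a basis.
\end{proof}

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

By Proposition~\ref{prop:main}, it suffices to find combs. Fix $m,N\ge1$.

\begin{proof}[Proof of \textup{(a)}]
For a large integer $k$, take $z=0$ and
\begin{gather*}
r=a_k/2,\quad\delta=a_{k+1},\quad\delta'=a_{k+m},\quad\eps=2a_{k+m+1},\quad\eps'=a_{k+m+N+1},\quad\eta=a_{2k},\\
b_j=a_{k+j}\quad(1\le j\le m),\qquad t_i=a_{k+m+1+i}\quad(0\le i\le N).
\end{gather*}
Since $a_{n+1}=a_n^{\,n+1}$, the relations \eqref{eq:scales} hold once $k$ is large in terms of $m$ and $N$. The separation conditions follow from $a_n-a_{n+1}\ge a_{n+1}$. All the points $b_j$ and $t_i$ belong to $K$, which gives (C2).

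The set $K\cap[-r,r]$ consists of $0$ and the intervals with index $n>k$. For $1\le j\le m$, the interval with index $k+j$ starts at $b_j$ and has length at most $a_{2k+2j}<\eta$. The remaining intervals lie in $[0,\eps)$, because $l_n<a_n$. This gives (C1).
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Let $\mathcal U_{m,N}$ be the family of nonempty compact sets that have an $(m,N)$-comb. For a fixed center and fixed parameters, (C1) says that $K$ misses a given compact set, and (C2) says that $K$ meets each of finitely many given open balls. Both conditions are open in the Hausdorff metric, so $\mathcal U_{m,N}$ is open.

To prove density, let $K_0$ be a nonempty finite set and let $z\in K_0$. Choose $r$ so small that $z$ is the only point of $K_0$ in the closed ball of radius $r$ about $z$, and take the standard parameters for $(m,N,r)$. Adding the points $z+t_i\be_1$ and $z+b_j\be_1$ to $K_0$ produces a member of $\mathcal U_{m,N}$ within distance $r$ of $K_0$. Finite sets are dense, so $\mathcal U_{m,N}$ is dense.

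The Hausdorff metric is complete. By Baire's theorem, $\bigcap_{m,N}\mathcal U_{m,N}$ is a dense $G_\delta$ set, and each of its members satisfies the hypothesis of Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Let $y_0$ be the center of $[0,1]^{d-1}$. Let $\mathcal V_{m,N}$ be the set of positive continuous functions $\Psi$ that satisfy \eqref{eq:graph} for some $h>0$ and some $0<r\le1/(8\max\{m,N\})$. This set is open in the uniform metric.

It is also dense. Indeed, an arbitrarily small uniform change makes a given positive continuous function equal to a constant $h>0$ near $y_0$. We then add $\psi_{m,N,r}(\cdot-y_0)$ with $r$ small, which changes the function by at most $4r$.

The positive continuous functions form an open subset of a Banach space, so $\bigcap_{m,N}\mathcal V_{m,N}$ is a dense $G_\delta$ subset of them. For $\Psi$ in this intersection, Lemma~\ref{lem:graph} shows that $K$ has an $(m,N)$-comb for every $m$ and $N$.
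\end{proof}

\end{document}
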